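\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{introrem}{Remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\dR}{\mathbf{dR}}
\newcommand{\Et}{\mathbf{Et}}
\newcommand{\ctop}{c_{\mathrm{top}}}
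\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}

\begin{document}
\title{Special cycles on Shimura varieties via normal cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I construct special cycle classes on smooth integral models of Shimura varieties of Hodge type, and prove linear invariance and the product formula, without derived algebraic geometry. The construction applies to every invariant coset of every stable lattice, the test functions for which Madapusi defined derived classes. Outside a fixed finite set of primes, and at all good primes in the standard examples, the classes are given by a Segre class formula. The remaining primes are handled by unique factorization for definite lattices. For an arbitrary invariant Schwartz function I obtain a class only after inverting finitely many primes.
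\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this article is to give a short classical approach to the main theorem of Madapusi's paper~\cite{Mad}, which extends Kudla's special cycle classes to integral models of Shimura varieties. Remark~\ref{rem:scope} says exactly how the two statements compare.

\subsection{The classes in the generic fiber}

Let $(G,X)$ be a Shimura datum of Hodge type with reflex field $E$, and let $D$ be a semisimple $\Q$-algebra with a positive involution $\iota$. Let $W$ be a representation of $G$ with a commuting action of $D$ and an invariant $\iota$-Hermitian form $\Phi$. Assume that $\Trd\circ\Phi$ polarizes the Hodge structures on $W$, and that $W$ embeds in $\Hom(H_1,H_2)$ for two representations $H_1,H_2$ of Siegel type. Fix a level $K\subset G(\A_f)$, and let $d_+$ be the rank of the bundle $\cE(W)=\gr^{-1}_{\mathrm{Hdg}}\dR(W)$ on $\Sh_K$.

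By a \defn{coset} I mean a $K$-invariant subset $c=\mu+\widehat U$ of $W(\A_f)^n$, where $U\subset W^n$ is a $K$-stable lattice. Let $T\in\Herm_n^+(D)$ be a positive semi-definite Hermitian matrix. The special cycle $Z_K(c,T)\to\Sh_K$ has as its complex points the classes of triples $(w,h,g)\in W^n\times X\times G(\A_f)$ such that $w\in gc$ has type $(0,0)$ for $h$ and has Gram matrix $(\frac12\Phi(w_i,w_j))=T$. When it has codimension $d_+r(T)$, with $r(T)$ the rank of $T$, Kudla's class is
\begin{equation}\label{eqn:kudla}
[Z_K(c,T)]\cdot\ctop(\cE(W))^{n-r(T)}\in\CH^{nd_+}(\Sh_K).
\end{equation}
The Kodaira--Spencer hypothesis of~\cite{Mad} is imposed there to secure this codimension, without which~\eqref{eqn:kudla} has the wrong degree.

\subsection{The classes over the integral model: The main theorem}

Let $\Sigma_0$ be the set of primes where $K$ is not hyperspecial, and let $\Ss_K$ be the smooth integral canonical model over $\cO_E[1/\Sigma_0]$.

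\begin{introthm}\label{thm:main}
For every $T\in\Herm_n^+(D)$ and every coset $c$ there is a class $\cC(T,c)\in\CH^{nd_+}(\Ss_K)_\Q$, independent of auxiliary choices, with the following properties.
\begin{enumerate}
\item (Linear invariance) $\cC({}^t\iota(g)Tg,gc)=\cC(T,c)$ for $g\in\GL_n(D)$.
\item (Product formula) We have, with finitely many non-zero terms,
\[
\cC(T_1,c_1)\cdot\cC(T_2,c_2)=\sum_{T=\left(\begin{smallmatrix}T_1&*\\ *&T_2\end{smallmatrix}\right)}\cC(T,c_1\times c_2).
\]
\item (Generic fiber) The cycle $Z_K(c,T)$ is smooth, its normal bundle $\mathcal N$ is a sub-bundle of $\cE(W)^n$, and $\cC(T,c)|_{\Sh_K}$ is the pushforward of $\ctop(\cE(W)^n/\mathcal N)$. This equals~\eqref{eqn:kudla} when the codimension is $d_+r(T)$.
\end{enumerate}
\end{introthm}

Each coset determines a finite set $\Sigma(c)\supset\Sigma_0$. For a lattice, $\Sigma(c)\smallsetminus\Sigma_0$ consists of the primes at which it cannot be realized as a saturated sublattice of some $\Hom(H_{1,\Z},H_{2,\Z})$. There are no such primes, for instance, for the powers of the standard lattice in the GSpin case.

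\begin{introthm}\label{thm:segre}
\begin{enumerate}
\item Over $\Ss_K[1/\Sigma(c)]$, the class $\cC(T,c)$ is the codimension $nd_+$ part of the pushforward of $c(\cE)\cap s(\cZ/\Ss_K)$. Here $\cZ$ is a classical moduli space of special homomorphisms, $s$ is its Segre class, and $c(\cE)$ is the total Chern class of an integral model of $\cE(W)^n$.
\item There is a finite set $\Sigma_1$, depending only on $(G,K,W)$, that contains every $\Sigma(c)$. Over $\Ss_K[1/\Sigma_1]$ the classes extend linearly to the span of the characteristic functions of all cosets.
\item Every $K$-invariant Schwartz function $\varphi$ on $W(\A_f)^n$ has a class in $\CH^{nd_+}(\Ss_K[1/\Sigma])_\C$ for all sufficiently large finite sets $\Sigma$. These classes are linear in $\varphi$, extend those of Theorem~\ref{thm:main}, and have the same three properties.
\end{enumerate}
\end{introthm}

\begin{introrem}\label{rem:scope}
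Theorem~\ref{thm:main} is~\cite[Theorem 1]{Mad} for the test functions on which that paper defines its classes. It falls short of what is asserted there in two respects.
\begin{enumerate}[label=(\Alph*)]
\item The statement in~\cite{Mad} allows all $K$-invariant Schwartz functions over the whole of $\Ss_K$. I do not prove that. The deduction in~\cite[\S7]{Mad} rests on the claim that cosets span these functions, and the claim is false. Take the GSpin datum of a quadratic lattice $L$ of rank at least $3$, self-dual at $p\geq5$, with $n=1$. Every coset has $p$-component $p^iL_p$, so every function in the span is invariant under scaling by $\Z_p^\times$. The $K_p$-invariant set $\{w\in L_p:Q(w)\equiv1\bmod p\}$ is not. Remark~\ref{rem:impossible} shows that no construction whose identities hold on the special cycles themselves can cover all functions.
\item At the primes of $\Sigma(c)\smallsetminus\Sigma_0$, my class is defined by a recursion and not by a moduli problem. I prove linearity over the whole of $\Ss_K$ only on the subspace of Proposition~\ref{prop:linear}. I do not compare my classes with the derived ones, though Siebert's formula~\cite{Sie} suggests that they agree away from $\Sigma(c)$.
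\end{enumerate}
\end{introrem}

\subsection{The role of the normal cone}

The proof in~\cite{Mad} makes $\cZ$ into a quasi-smooth derived stack. This takes a theory of derived filtered $F$-crystals, a representability theorem for their sections, a gluing argument, and a version of Tate's theorem. The local step can now be approached through the $F$-gauges of~\cite{GM} and~\cite{IKY}, but that route still passes through a derived representability theorem.

A cycle class needs much less. The classical obstruction to lifting a homomorphism embeds the normal cone of $\cZ$ in a large vector bundle containing $\cE$. It is enough to know that the cone lies in $\cE$ \emph{as a set}. This can be tested on the rings $V/\pi^n$, for $V$ the ring of integers of a $p$-adic field, where it is a short computation with Breuil--Kisin modules, uniform in $p$. The same computation shows that the choice of $H_1,H_2$ is immaterial. The product formula becomes, after a blowup, an identity between two Cartier divisors.

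\subsection{Earlier work}

The orthogonal case is due to Howard and Madapusi~\cite{HM}, building on~\cite{How}; for the generic fiber see~\cite{Kud}. Special endomorphisms on further integral models are studied in~\cite{Li}, and virtual classes of Noether--Lefschetz loci over $\C$ in~\cite{COP}. From~\cite{Mad} I have taken the classical moduli problem, the use of the Rosati form, and the comparison of two embeddings through their sum.

Classes defined by cones go back to Fulton~\cite{Ful} and Behrend--Fantechi~\cite{BF}, who also relate the cone to obstructions along curves. The operation in the Appendix is a case of Manolache's virtual pullback~\cite{Man}. That a set-theoretic inclusion of the cone suffices is the idea behind the cosection localization of Kiem and Li~\cite{KL}. The use of Lau's windows over $V/\pi^n$ follows Kim and Madapusi~\cite{KM}. Lemma~\ref{lem:eichler} is Eichler's theorem, with Kneser's proof~\cite{Kne}.

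\subsection{Structure of the paper}

Section~\ref{sec:special} sets up the moduli spaces, and Section~\ref{sec:obstruction} locates their normal cones. Section~\ref{sec:classes} defines the classes away from $\Sigma(c)$, and Section~\ref{sec:cosets} proves Theorem~\ref{thm:main}. Section~\ref{sec:linear} completes the proof of Theorem~\ref{thm:segre}. The intersection theory is in Appendix~\ref{app:cones}, which is independent of the rest. No result of~\cite{Mad} is used.

\section*{Notation and other conventions}

\begin{enumerate}
\item Chow groups have rational coefficients, or complex ones when weighted by functions. I use the operations of~\cite{Ful} over a Dedekind base (\cite[\S20.2]{Ful}), extended to algebraic spaces and Deligne--Mumford stacks as in~\cite{Gil},~\cite{Vis}.
\item As in~\cite[\S6]{Mad}, all representations of Siegel type have a fixed similitude character, so that they are closed under direct sums.
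\item We may assume that $D$ acts faithfully on $W$. For a simple factor that acts by zero, declare the class to vanish unless the corresponding component of $T$ does.
\end{enumerate}

\section{Special homomorphisms}\label{sec:special}

In Sections~\ref{sec:special}--\ref{sec:classes} we fix a finite set $\Sigma\supset\Sigma_0$ and put $S=\Ss_K[1/\Sigma]$. Lattices are over $\Z[1/\Sigma]$, and the primes of $\Sigma$ are inverted in groups of homomorphisms of abelian schemes. The letter $N$ denotes a representation that embeds in some $\Hom(H_1,H_2)$. These representations include $\Q$ and are closed under sums and subquotients.

\subsection{}
Let $\cG$ be the reductive model of $G$ over $\Z[1/\Sigma_0]$ determined by $K$. Call a lattice \defn{algebraic} if the group scheme $\cG$ preserves it. I use the following facts about integral canonical models~\cite{Kis},~\cite{KM},~\cite{Lov}.

There are exact tensor functors taking an algebraic lattice $U$ to a lisse sheaf $\Et_\ell(U)$ on $S[1/\ell]$ and to a filtered vector bundle with integrable connection $\dR(U)$ on $S$. The latter defines a crystal on each special fiber, and $\cE(U)=\gr^{-1}\dR(U)$ is an exact functor to vector bundles. An algebraic lattice in a representation of Siegel type gives, functorially, an abelian scheme with these homological realizations.

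\subsection{}
For a geometric point $s$ of $S$, let $N_\ell(s)$ be the rational $\ell$-adic realization of $N$ at $s$, or the crystalline one if $\ell$ is the characteristic of $s$. A \defn{special vector} is a family $x=(x_\ell)\in\prod_\ell N_\ell(s)$ such that, for \emph{every} equivariant map $j:N\to\Hom(H_1,H_2)$, the $j(x_\ell)$ are the realizations of a single quasi-homomorphism $j(x)$ of the corresponding abelian varieties.

Special vectors form a $\Q$-vector space $N(s)$, additive and functorial in $N$. Over $\C$ it is the space of rational vectors of type $(0,0)$. Given polarizations of $H_1$ and $H_2$, write $f^*$ for the adjoint of a map $f$.

\begin{lemma}\label{lem:positive}
Let $b$ be an invariant bilinear form on $N$ and let $x,y\in N(s)$. Then $b(x_\ell,y_\ell)$ is a rational number $b(x,y)$ independent of $\ell$. If $b$ is a polarization and $j$ is injective, then there is an $\epsilon>0$ such that $b(x,x)\geq\epsilon\Tr(j(x)^*j(x))$ for all $s$ and $x$.
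\end{lemma}
\begin{proof}
For injective $j$, the form $\tau(w,w')=\Tr(j(w)^*j(w'))$ polarizes $N$. Hence $b=\tau(\beta\,\cdot,\cdot)$ for some $\beta\in\End_G(N)$, and $b(x_\ell,y_\ell)$ is the trace of the quasi-endomorphism $j(\beta x)^*j(y)$. If $b$ is a polarization, then $\beta$ is self-adjoint with positive eigenvalues. Its action on $N(s)$ satisfies the same polynomial and is self-adjoint for $\tau$, which is positive definite on $N(s)$ by the positivity of the Rosati involution. Take $\epsilon$ to be the least eigenvalue.
\end{proof}

\subsection{}\label{subsec:split}
A \defn{presentation} of a lattice $U\subset N$ is an embedding $j:N\to\Hom(H_1,H_2)$ together with algebraic lattices $H_{i,\Z}\subset H_i$ such that $U=j^{-1}\Hom(H_{1,\Z},H_{2,\Z})$. Call $U$ \defn{split} if it has a presentation. Split lattices are algebraic. They are closed under scaling, direct sums and intersection with subrepresentations, and hence under finite intersections.

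A presentation gives abelian schemes $\cA_1,\cA_2$. The stack $\underline{\Hom}(\cA_1,\cA_2)$ is unramified over $S$, and the locus where both $\Tr(f^*f)$ and the denominator of $f$ are bounded is finite over $S$. Let $\cZ_j$ be the set of its points $(s,f)$ with $f_\ell\in j(N_\ell(s))$ for all $\ell$.

\begin{lemma}\label{lem:components}
The set $\cZ_j$ is a union of connected components of $\underline{\Hom}(\cA_1,\cA_2)$.
\end{lemma}
\begin{proof}
Any two points of a component are linked by a chain of specializations, each along a ring $k[[u]]$ with $k$ algebraically closed or along the ring of integers of a finite extension of some $\Q_p$. We show that each condition holds at both points of such a ring or at neither.

This is clear if $\ell$ is not the residue characteristic $p$. For $\ell=p$ in mixed characteristic it follows from the crystalline comparison isomorphism, which is functorial in $N$. For $\ell=p$ in equal characteristic, let $\WW$ be the ring of Witt vectors of $k$. The image of $f$ in the crystal of $\Hom(H_{1,\Z},H_{2,\Z})/U$ is a horizontal section of a free $\WW[[u]]$-module with connection. As $\WW$ has characteristic $0$, it vanishes if and only if its constant term does.
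\end{proof}

We give $\cZ_j$ its structure as an open substack.

\section{Obstructions along curves}\label{sec:obstruction}

The goal of this section is to locate the normal cone of $\cZ_j$. Fix a presentation of $U$ and put $\cE^+=\cE(\Hom(H_{1,\Z},H_{2,\Z}))$. It contains $\cE(U)$ as a sub-bundle.

\subsection{}
The obstruction to extending a homomorphism $f:\cA_1\to\cA_2$ across a thickening of $S$-schemes with square-zero ideal $J$ is a section $o(f)$ of $\cE^+\otimes J$, functorial in the thickening. When $p$ is nilpotent, Grothendieck--Messing theory for the trivial divided powers on $J$ identifies $o(f)$ with the failure of the crystalline realization of $f$ to preserve Hodge filtrations~\cite[Ch.~V]{Mes},~\cite[\S3]{BO}.

\subsection{}\label{subsec:windows}
Let $V$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\pi$ and residue field $k$. Write $V=\WW[[u]]/(\xi)$ with $u\mapsto\pi$ and $\xi(0)=p$. Let $\sigma$ be the Frobenius lift on $\WW[[u,t]]$ with $\sigma(u)=u^p$ and $\sigma(t)=t^p$. A \defn{window} is a triple $(P,Q,F)$, where $P$ is a finite free module, $\xi P\subset Q\subset P$ is a submodule with $P/Q$ free modulo $\xi$, and $F:Q\to P$ is a $\sigma$-linear map whose linearization is bijective. I use two known results, valid for all $p$.
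\begin{enumerate}[label=(\alph*)]
\item (Lau~\cite[Cor.~5.4, Thm.~6.6, Prop.~7.1]{Lau}) Windows over $\WW[[u]]/u^n$, $\WW[[u]]$ and $\WW[[u,t]]$ are equivalent to $p$-divisible groups over $V/\pi^n$, $V$ and $V[[t]]$ respectively. The equivalences commute with base change along $\sigma$-equivariant maps of these $\WW[[u]]$-algebras. In the last two cases, extending scalars to the completed divided power envelope of $(\xi)$ gives the filtered Dieudonn\'e module with its Frobenius.

\item (Kisin~\cite[1.2.1, 1.3.5, 2.3.5]{Kis}; see also~\cite{KM}) Let $s\in S(V)$, and let $(P_i,Q_i,F)$ be the window of $\cA_{i,s}[p^\infty]$. Put
\[
M=\Hom(P_1,P_2),\qquad \Fil M=\{h:hQ_1\subset Q_2\},
\]
and define $\phi:\Fil M\to M$ by $\phi(h)F=Fh$. Kisin's functor takes $\Et_p(U)_s$ to a direct summand $M(U)\subset M$ with $\phi(M(U)\cap\Fil M)\subset M(U)$. Its reductions modulo $u$ and modulo $\xi$ are the crystalline and de Rham realizations of $U$.
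\end{enumerate}
In particular, $M/\Fil M=\cE_s^+$, and the image of $M(U)$ there is $\cE(U)_s$. Homomorphisms of windows are the $\phi$-fixed elements of $\Fil M$.

\begin{proposition}\label{prop:obstruction}
Let $s\in S(V)$ and $n\geq1$, and let $f\in\cZ_j(V/\pi^n)$ lie over $s$. Then the obstruction to extending $f$ over $V/\pi^{n+1}$ lies in $\cE(U)_s\otimes(\pi^n)/(\pi^{n+1})$.
\end{proposition}
\begin{proof}
Choose $h\in\Fil M$ lifting the map of windows defined by $f$, and write
\[
\phi(h)=h+u^nb,\qquad b\in M.
\]
Let $\bar b$ be the image of $b$ in $\cE_s^+\otimes k$.

\emph{Step 1: $\bar b$ lies in $\cE(U)_s\otimes k$.} Let $M'=M/(M(U)+u^{n+1}M)$, a module without $p$-torsion. Since $\xi$ is a unit in $(\WW[[u]]/u^{n+1})[1/p]$, the map $\phi$ induces a $\sigma$-linear endomorphism of $M'[1/p]$. The image $h'$ of $h$ in this module satisfies $h'\equiv\phi(h')\bmod u^n$. It is divisible by $u$ because $f$ lies in $\cZ_j$. As $\sigma(u)=u^p$, iterating the congruence shows that $h'$ is divisible by $u^n$, and then that $\phi(h')=0$.

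Thus $h+u^nb\in M(U)+u^{n+1}M$. Modulo $\Fil M$ this says that $\pi^nb$ lies in $\cE(U)_s+\pi^{n+1}\cE^+_s$. The claim follows because $\cE(U)_s$ is a direct summand.

\emph{Step 2: $o(f)=\pm\pi^n\bar b$.} Let $(P,Q,F)$ be the sum of the two windows, and regard $h$ and $b$ as endomorphisms of $P$ that vanish on $P_2$. The window $(P,Q,(1-tb)F)$ over $\WW[[u,t]]$ defines a deformation $\Gamma_t$ over $V[[t]]$ of $\Gamma_0=(\cA_1\times\cA_2)_s[p^\infty]$. We have
\[
(1-u^nb)F(1+h)=(1-u^nb)(1+\phi(h))F=(1+h)F.
\]
So, specializing along $t\mapsto u^n$, we find that the automorphism $1+f$ of $\Gamma_0\otimes V/\pi^n$ lifts to an isomorphism $\Gamma_0\to\Gamma_{\pi^n}$. Therefore $o(f)$ is the displacement of the Hodge filtration of $\Gamma_{\pi^n}$ from that of $\Gamma_0$ over $V/\pi^{n+1}$. By functoriality for the map $V[t]/t^2\to V/\pi^{n+1}$ sending $t$ to $\pi^n$, this is $\pi^n$ times the Kodaira--Spencer class of $\Gamma_t\otimes k[t]/t^2$.

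To compute that class, put $u=0$. The Dieudonn\'e module over $\WW[t]/t^2$ has constant filtration, and its Frobenius is the constant one multiplied by $1-tb$. Its horizontal trivialization commutes with Frobenius, and $\sigma(t)=0$ in this ring, so the trivialization is $1-tb$. The class is therefore $\pm\bar b$.
\end{proof}

\subsection{}\label{subsec:curves}
Such rings $V$ provide enough curves. On a scheme flat and of finite type over $\Z$, every closed point is the specialization of a $V$-point whose generic point avoids any given nowhere dense closed subset.

Consequently, let $I\subset I'$ be ideals on a regular such scheme, and suppose that $IV=I'V$ for all $V$-points centered on the zero locus of $I'$. Then $I$ and $I'$ have the same integral closure near that locus. On a component where $I=0$ this is immediate. On the others, apply the previous sentence to the normalized blowup of $II'$ and to the difference of the two Cartier divisors defined by $I$ and $I'$.

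The next theorem uses the terminology of~\eqref{subsec:pair}.

\begin{theorem}\label{thm:cone}
Let $U\subset N$ be a split lattice with presentation $j$.
\begin{enumerate}
\item For each connected component $Z$ of $\cZ_j$, the pair $(Z,\cE(U))$ is a Segre pair.
\item The special vectors whose realizations are integral for $U$ are the geometric points of a union $\cZ(U)$ of components of $\cZ_j$.
\item The reduced stack underlying $\cZ(U)$ and the classes $[Z,\cE(U)]_{Z^\circ}$ of its components do not depend on the presentation.
\end{enumerate}
\end{theorem}
\begin{proof}
Factor $Z\to S$ as a closed immersion $Z\to S'$, with ideal $I$, followed by an \'etale map. The obstruction for the universal homomorphism is a map $(\cE^+)^\vee\to I/I^2$ on $Z$. It is surjective: the homomorphism extends over the thickening of $Z$ in $S'$ cut out by its image, so this thickening equals $Z$. Hence the normal cone embeds in $\cE^+$.

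A closed point of the projectivized cone is a point of the exceptional divisor in the blowup of $I$. Choose a $V$-point through it that is not contained in this divisor, and write $IV=\pi^nV$. The corresponding line in $\cE^+\otimes k$ is spanned by the obstruction to passing from $V/\pi^n$ to $V/\pi^{n+1}$. It lies in $\cE(U)$ by Proposition~\ref{prop:obstruction}. Closed points are dense, so (1) follows.

Now let $j':N\to\Hom(H_1',H_2')$ be any equivariant map, scaled to be integral on $U$. Then $j\oplus j'$ is a presentation. Each component $Z'$ of $\cZ_{j\oplus j'}$ maps to a component $Z$ of $\cZ_j$. This map is finite, unramified and injective on geometric points, so it is a closed immersion. Let $I'\supset I$ be its ideal in $S'$.

By Proposition~\ref{prop:obstruction}, the obstruction for a $V/\pi^n$-point of $Z'$ lies in $\cE(U)$, which $j$ maps injectively to $\cE^+$. It therefore vanishes whenever the obstruction in $Z$ does. Induction on $n$ gives $IV=I'V$ for every $V$-point of $S'$ centered on $Z'$. By~\eqref{subsec:curves}, the underlying set of $Z'$ is open in $Z$, hence is all of $Z$, and $I$ and $I'$ have the same integral closure.

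A quasi-homomorphism with integral realizations is a homomorphism. So a point of $\cZ_j$ is special exactly when it lies in the image of $\cZ_{j\oplus j'}$ for every $j'$, which proves (2). For (3), compare two presentations with their sum and use Lemma~\ref{lem:basic}(3).
\end{proof}

If $N'\subset N$ is a subrepresentation, then $\cZ(U\cap N')$ is open and closed in $\cZ(U)$ for the induced presentation. For a sum of presentations we have $\cZ(U_1\oplus U_2)=\cZ(U_1)\times_S\cZ(U_2)$.

\section{Cycle classes for split cosets}\label{sec:classes}

We first record that Euler classes do not see the lattice.

\begin{lemma}\label{lem:euler}
The class $e(N)=\ctop(\cE(U))\in\CH^*(S)_\Q$ is independent of the algebraic lattice $U\subset N$.
\end{lemma}
\begin{proof}
It is enough to prove this for the class of $\cE(U)$ in $K_0(S)_\Q$. We may replace $U$ by $U\otimes\cO_F$, where $F$ is a number field that splits $G$. The exact functor $\cE$ induces a map on the Grothendieck group of $\cG$-lattices over $\cO_F[1/\Sigma]$. By Serre~\cite[\S\S2--3]{Ser}, this is also the Grothendieck group of finitely generated $\cG$-modules, and the representations of the fiber of $\cG$ at a prime $\mathfrak p$ are integral combinations of reductions $U'/\mathfrak pU'$ of lattices. So two lattices in one representation differ by a combination of classes $[U']-[\mathfrak pU']$. These are torsion, since $\mathfrak p^{\oplus m}$ is free when $m$ is the class number.
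\end{proof}

\subsection{}
To a subset $c=\mu+U\subset N$ attach the lattice
\[
\widetilde U=U+\Z[1/\Sigma]\cdot(\mu,1)\subset N\oplus\Q.
\]
Call $c$ \defn{split} if $\widetilde U$ is split.

\begin{lemma}\label{lem:cosets}
The set $c$ is split if and only if $U$ is split and $\widetilde U$ is algebraic. In particular, $c_1\times c_2$ is split if and only if $c_1$ and $c_2$ are, and a non-empty intersection of a split $c$ with a subrepresentation is split.
\end{lemma}
\begin{proof}
The conditions are clearly necessary. Conversely, let $j$ present $U$. Let $H_{3,\Z}\subset H_2\oplus H_1$ be generated by $H_{2,\Z}$ and the vectors $(j(\mu)v,v)$ with $v\in H_{1,\Z}$. It is algebraic, being a quotient of $H_{2,\Z}\oplus(\widetilde U\otimes H_{1,\Z})$. The map $(w,a)\mapsto(j(w),a)\in\Hom(H_1,H_2\oplus H_1)$ now presents $\widetilde U$. The last assertions follow because saturated sublattices and torsion-free quotients, taken along subrepresentations, of algebraic lattices are algebraic.
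\end{proof}

\subsection{}\label{subsec:classes}
It is convenient to drop coordinates. Let $Y$ be a finitely generated $D$-module, let $T$ be a positive semi-definite $\iota$-Hermitian form on $Y$, and put $N=N_Y=\Hom_D(Y,W)$. The introduction concerns $Y=D^n$, where linear invariance is invariance under automorphisms of $Y$.

By Lemma~\ref{lem:positive}, $\Phi$ induces a positive definite Hermitian form on $W(s)$. So each $x\in N(s)=\Hom_D(Y,W(s))$ has a Gram form $\frac12x^*\Phi$ on $Y$, whose radical is $\ker x$.

For split $c\subset N$, let $\cZ(c,T)\subset\cZ(\widetilde U)$ be the locus of vectors $(x,1)$ such that $x$ has Gram form $T$. It is open and closed, because the last coordinate and the Gram form can be read off from any $\ell$-adic realization.

Put $\Q_\Sigma=\prod_{\ell\in\Sigma}\Q_\ell$, and let $\varphi$ be a $K$-invariant Schwartz function on $N(\Q_\Sigma)$. The level structure makes $\varphi((x_\ell)_{\ell\in\Sigma})$ a locally constant function on $\cZ(c,T)$. Its support is finite over $S$, by Lemma~\ref{lem:positive} and~\eqref{subsec:split}. Note that $\cE(\widetilde U)=\cE(U)$. Summing over connected components, we define
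\begin{equation}\label{eqn:class}
\cC_\Sigma(T,\varphi,c)=\sum_{Z\subset\cZ(c,T)}\varphi(Z)\,[Z,\cE(U)]\in\CH^*(S).
\end{equation}

\begin{proposition}\label{prop:properties}
These classes are invariant under isomorphisms of $(Y,T,\varphi,c)$ and are compatible with enlarging $\Sigma$. They satisfy the product formula, and the weighted form of Theorem~\ref{thm:main}(3). If $Y_0$ is the radical of $T$ and $\overline T$ is the induced form on $\overline Y=Y/Y_0$, then
\begin{equation}\label{eqn:radical}
\cC_\Sigma(T,\varphi,c)=e(N_{Y_0})\cdot\cC_\Sigma(\overline T,\varphi|_{N_{\overline Y}},c\cap N_{\overline Y}),
\end{equation}
where the class of the empty set is $0$.
\end{proposition}
\begin{proof}
Invariance follows from Theorem~\ref{thm:cone}(3). Adding a prime $\ell$ to $\Sigma$ replaces integrality at $\ell$ by the corresponding open and closed condition on $x_\ell$, which becomes part of $\varphi$. The product formula is Proposition~\ref{prop:product}, applied to
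\[
\cZ(c_1,T_1)\times_S\cZ(c_2,T_2)=\bigsqcup_{T|_{Y_i}=T_i}\cZ(c_1\times c_2,T).
\]

Every $x$ with Gram form $T$ kills $Y_0$, so $\cZ(c,T)$ lies in $\cZ(\widetilde U\cap(N_{\overline Y}\oplus\Q))$. If $c\cap N_{\overline Y}$ is empty, then no vector integral for this lattice has last coordinate $1$, and $\cZ(c,T)$ is empty. Otherwise $\cZ(c,T)=\cZ(c\cap N_{\overline Y},\overline T)$, and~\eqref{eqn:radical} follows from Lemmas~\ref{lem:basic}(1) and~\ref{lem:euler}.

Over $\C$, homomorphisms of abelian schemes are maps of local systems that preserve Hodge filtrations. Thus the cycle has the complex points described in the introduction, and near $(w,h)$ it is the subspace of $X$ on which $w$ lies in $\Fil^0$. The points near $h$ have filtrations $\exp(z)\Fil^\bullet_h$ with $z\in(\operatorname{Lie}G)^{-1,1}$. Since $w$ has type $(0,0)$, we have $\exp(-z)w=w-zw$ with $zw$ of type $(-1,1)$. So the cycle is given by the \emph{linear} equations $zw=0$, and is smooth. Lemma~\ref{lem:basic}(2) gives the excess formula.

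Finally, suppose that the codimension is the rank of $\cE(N_{\overline Y})$. Then there is no excess for $\overline T$, and~\eqref{eqn:radical} is $e(N_{Y_0})$ times the weighted fundamental class. For $Y_0\simeq D^{n-r(T)}$ this is~\eqref{eqn:kudla}.
\end{proof}

\section{Cycle classes for all cosets}\label{sec:cosets}

We now prove Theorem~\ref{thm:main}. The idea is that the product formula, read as a triangular system of equations, places no condition on the classes of orthogonally indecomposable data.

\subsection{}
A \defn{datum} is a triple $a=(Y,T,c)$, with $Y$ and $T$ as in~\eqref{subsec:classes} and $c=\mu+\widehat U$ a $K$-invariant coset of a $K$-stable $\Z$-lattice $U\subset N_Y$. We take $\mu$ rational.

Let $U^\flat\subset N_Y\oplus\Q$ be the smallest split $\Z[1/\Sigma_0]$-lattice containing $\widetilde U=U+\Z(\mu,1)$. Let $\Sigma(c)$ consist of $\Sigma_0$ and the primes dividing $[U^\flat:\widetilde U[1/\Sigma_0]]$. A split $\Z[1/\Sigma]$-lattice containing $\widetilde U$ is the localization of a split $\Z[1/\Sigma_0]$-lattice containing $\widetilde U$. Hence $\mu+U[1/\Sigma]$ is split exactly when $\Sigma\supset\Sigma(c)$. For such $\Sigma$, let $\cC_\Sigma(a)$ be the class~\eqref{eqn:class}, with $\varphi$ the characteristic function of $\prod_{\ell\in\Sigma}c_\ell$.

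This class has a canonical extension to $\Ss_K$, obtained by closing up the cone. Let $Z\subset\cZ(U^\flat)$ be the locus of $(x,1)$ with Gram form $T$ and with $x_\ell\in c_\ell$ for $\ell\in\Sigma_0$. Let $Z^\circ\subset Z[1/\Sigma(c)]$ be the open substack where $x_\ell\in c_\ell$ for all $\ell\in\Sigma(c)$. Put
\[
\cC^0(a)=[Z,\cE(U^\flat)]_{Z^\circ}\in\CH^*(\Ss_K).
\]
It depends only on the isomorphism class of $a$, and restricts to $\cC_\Sigma(a)$ for every $\Sigma\supset\Sigma(c)$.

\subsection{}\label{subsec:integral}
Choose a $K$-stable $\Z$-lattice $L\subset W$, algebraic outside $\Sigma_0$, such that $\frac12\Trd\circ\Phi$ is $\Z$-valued on special vectors whose realizations are all integral for $L$. By the trace formula in the proof of Lemma~\ref{lem:positive}, every sufficiently small algebraic lattice will do. Let $m(c)$ be the order of $\mu$ modulo $U$, and define lattices in $Y$ by
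\[
\Lambda(U)=\{y\in Y:w(y)\in L\text{ for all }w\in U\},\qquad\Lambda(c)=m(c)\Lambda(U).
\]
Call $a$ \defn{integral} if $\Trd\circ T$ is $\Z$-valued on $\Lambda(c)$. In that case let $\delta(a)\in\Z_{\geq0}$ be its determinant on this lattice. We need three observations.
\begin{enumerate}[label=(\alph*)]
\item Evaluation at $y\in\Lambda(c)$ carries $\widetilde U$ into $L$. So $Z^\circ$ is empty, and $\cC^0(a)=0$, unless $a$ is integral.
\item Put $\bar a=(\overline Y,\overline T,\bar c)$, where $\bar c=c\cap N_{\overline Y}(\A_f)$. If $\bar c$ is non-empty, then $m(\bar c)$ divides $m(c)$, so $\Lambda(c)$ maps into $\Lambda(\bar c)$. Hence $a$ is integral if $\bar a$ is.
\item If $c=\prod c_i$, then $\Lambda(c)=\bigoplus m(c)\Lambda(U_i)\subset\bigoplus\Lambda(c_i)$.
\end{enumerate}

The orthogonal sum $a_1\perp\dots\perp a_k$ of data is $(\bigoplus Y_i,\perp T_i,\prod c_i)$. A \defn{gluing} of the $a_i$ is a datum $(\bigoplus Y_i,T,\prod c_i)$ with $T|_{Y_i}=T_i$. By the Cauchy--Schwarz inequality, only finitely many gluings are integral. If the $T_i$ are definite, then Fischer's determinant inequality says that the orthogonal sum has strictly larger determinant than every other gluing.

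\begin{lemma}\label{lem:eichler}
A datum with $T$ definite has a unique orthogonal decomposition into indecomposable data.
\end{lemma}
\begin{proof}
Summands correspond to self-adjoint idempotents of $\End_D(Y)$ that preserve $U$. These also preserve $\Lambda(U)$. By induction on length, $\Lambda(U)$ is generated by those of its vectors that are not sums of two non-zero orthogonal vectors of $\Lambda(U)$. Each such vector is fixed or killed by each idempotent. So the idempotents commute, and there is a unique finest decomposition.
\end{proof}

\begin{proposition}\label{prop:recursion}
There is a unique assignment $a\mapsto\cC(a)\in\CH^*(\Ss_K)$ such that:
\begin{enumerate}
\item $\cC(a)=0$ if $a$ is not integral, and $\cC(a)=1$ if $Y=0$;
\item $\cC(a)=e(N_{Y_0})\,\cC(\bar a)$, where $Y_0$ is the radical of $T$;
\item $\cC(a)=\cC^0(a)$ if $a$ is definite and indecomposable;
\item $\prod_i\cC(a_i)=R(a_1,\dots,a_k)$, where the right side is the sum of $\cC(a)$ over all gluings $a$ of the $a_i$.
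\end{enumerate}
\end{proposition}
\begin{proof}
Define $\cC(a)$ by induction on $\dim_\Q Y$ and then on $\delta(a)$. Rules (1)--(3) are consistent by (a) and (b). They cover every datum except the integral definite ones with decomposition $a=a_1\perp\dots\perp a_k$, $k\geq2$. For these we must put
\begin{equation}\label{eqn:recursion}
\cC(a)=\prod_i\cC(a_i)-\sum_{a'\neq a}\cC(a'),
\end{equation}
where $a'$ runs over the integral gluings of the $a_i$. These have $\delta(a')<\delta(a)$, so the recursion terminates. This proves uniqueness, and it remains to prove (4).

We may assume that all $Y_i$ are non-zero. Let $a=a_1\perp\dots\perp a_k$. If $a$ is not integral, then by (c) some $a_i$ is not integral and no gluing is, so both sides vanish. Otherwise we argue by induction on $\dim Y$, then on $\delta(a)$, and then downward on $k$.

If some $T_i$ is degenerate, its radical lies in the radical of every gluing. Dividing by it and using (2) on both sides lowers $\dim Y$. If all the $a_i$ are definite and indecomposable, then (4) is~\eqref{eqn:recursion}.

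In the remaining case all the $a_i$ are definite and, say, $a_1=b_1\perp\dots\perp b_r$ with $r\geq2$ indecomposable summands. Let $a'$ run over the gluings of the $b_j$. Then
\[
\sum_{a'}R(a',a_2,\dots,a_k)=R(b_1,\dots,b_r,a_2,\dots,a_k)=\prod_j\cC(b_j)\prod_{i\geq2}\cC(a_i)=\sum_{a'}\cC(a')\prod_{i\geq2}\cC(a_i).
\]
The first equality regroups a finite sum. The second is the induction hypothesis, since there are more blocks, and the third is the indecomposable case. For $a'\neq a_1$ the corresponding terms at the two ends agree, because $a'\perp a_2\perp\dots\perp a_k$ is either not integral or has smaller $\delta$. Hence the terms with $a'=a_1$ agree as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of Theorem~\ref{thm:segre}(1)]
Put $\cC(T,c)=\cC(D^n,T,c)$. The recursion is homogeneous, so this has codimension $nd_+$. It is also invariant under isomorphisms of data, which gives linear invariance. The product formula is (4). If $L$ is made smaller, the same assignment still satisfies (1)--(4), so it does not depend on $L$.

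Fix $\Sigma$. By Lemma~\ref{lem:cosets}, the data with $\Sigma(c)\subset\Sigma$ are closed under taking summands, under gluing and under $a\mapsto\bar a$. By Proposition~\ref{prop:properties} and (a), their classes $\cC_\Sigma(a)$ obey the restrictions of rules (1)--(4) to $\Ss_K[1/\Sigma]$. The recursion therefore gives
\[
\cC(a)|_{\Ss_K[1/\Sigma]}=\cC_\Sigma(a).
\]
This is Theorem~\ref{thm:segre}(1). The assertion about the generic fiber now follows from Proposition~\ref{prop:properties}.
\end{proof}

\section{Linearity}\label{sec:linear}

Characteristic functions of lattices can satisfy linear relations. The point of this section is that a special vector never generates a representation large enough to detect one.

\subsection{}
Let $A\subset\End(W\oplus\Q)$ be the $\Q$-algebra spanned by $G(\Q)$, and let $B=\End_G(W\oplus\Q)$ be its commutant. Choose a maximal $\Z[1/\Sigma_0]$-order $\cO_B\subset B$ and a split lattice $L'\subset W\oplus\Q$ stable under it. One is obtained by intersecting the preimages of any split lattice under a basis of $\cO_B$. Then $\fO=\End_{\cO_B}(L')$ is a maximal order in $A$.

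Every $\fO$-stable lattice in $N_Y\oplus\Q$ is a direct summand of a power of $L'$, and so is split. Returning to the notation of Section~\ref{sec:classes}, call $c$ \defn{standard} if $\widetilde U$ is $\fO$-stable. Write $1_c$ for the characteristic function of the closure of $c$ in the ad\`eles away from $\Sigma$.

\begin{proposition}\label{prop:linear}
For every $\Sigma\supset\Sigma_0$, the rule $\varphi\otimes1_c\mapsto\cC_\Sigma(T,\varphi,c)$ extends to a linear map on the span of the functions $\varphi\otimes1_c$ with $c$ standard.
\end{proposition}
\begin{proof}
Suppose that $\sum_c\varphi_c\otimes1_c=0$, and regard this as an identity on $N\times\{1\}$. Sort the components of the $\cZ(c,T)$ by the smallest subrepresentation $N'\subset N\oplus\Q$ with $(x,1)\in N'(s)$, and fix an $N'$ that occurs. By Lemmas~\ref{lem:basic}(1) and~\ref{lem:euler}, the contribution of $c$ is
\[
e((N\oplus\Q)/N')\cdot\sum_Z\varphi_c(Z)[Z,\cE(U')],\qquad U'=\widetilde U\cap N',
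\]
where $Z$ runs over a set of components of $\cZ(U')$ that depends only on $U'$ and $T$. The set is empty unless the last coordinate maps $U'$ onto $\Z[1/\Sigma]$. So it is enough to show that the characteristic functions of such lattices $U'$ are linearly independent on the hyperplane of $N'$ with last coordinate $1$.

By minimality, no non-zero element of $\End_G(N')$ kills $(x,1)$. Linearly independent homomorphisms of abelian varieties remain independent on $\ell$-adic Tate modules. So no non-zero element of $\End_G(N')\otimes\Q_\ell$ kills $(x_\ell,1)$, for $\ell$ prime to the characteristic. By semisimplicity this vector generates $N'\otimes\Q_\ell$, and hence $N'$ is a quotient of the module $A$.

Lattices over the maximal order $\fO_p$ are isomorphic as soon as they are so rationally~\cite[\S18]{Rei}. Therefore every $U'_p$ is a cyclic $\fO_p$-module. The last coordinate of a generator is a unit, which we may take to be $1$. The resulting ad\`elic vector lies in the closure of another $\fO$-lattice $U''$ only if $U'\subset U''$. Evaluating a relation at the vector attached to a maximal $U'$ occurring in it proves independence.
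\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:segre}(2) and (3)]
Finitely many elements of $G(\Q)$ span $A$. Outside a finite set $\Sigma_1\supset\Sigma_0$, they lie in $K_p$ and span $\fO_p$. So every coset is standard for $\Sigma=\Sigma_1$, and (2) follows from the proposition. Any $K$-invariant Schwartz function has the form $\varphi\otimes1_c$ with $c$ standard once $\Sigma$ is large. Thus (3) follows from Propositions~\ref{prop:linear} and~\ref{prop:properties}.
\end{proof}

\begin{remark}\label{rem:impossible}
Here is why some restriction at good primes is unavoidable for a construction by moduli spaces. Let $\Ss_K$ be the moduli stack of pairs of elliptic curves, let $L=M_2(\Z)$, and let $\cZ(T)$ classify tuples of homomorphisms with Gram matrix $T$. Write $Q(w)$ for the Gram matrix of a tuple $w$. Suppose that all $K$-invariant functions supported on $\widehat L^n$ had classes in $\CH_*(\cZ(T))$, linear in the function and $\GL_n(\Z)$-invariant, with the correct generic fiber, and satisfying the product formula on each $\cZ(T)$.

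Fix an odd prime $p$ and a faithful character $\psi$ of $\Q_p/\Z_p$. For $T>0$ and a symmetric matrix $\alpha$ over $\Q_p/\Z_p$, consider
\[
\varphi_\alpha(w)=\psi\bigl(\Tr\alpha(Q(w_p)-T)\bigr)\,1_{\widehat L^n}(w).
\]
Its $T$-th class would equal that of $1_{\widehat L^n}$. For $n=1$ this is because $\cZ(T)$ is a flat divisor. For diagonal $\alpha$ it follows from the product formula, and every $\alpha$ is $\mathrm{SL}_n(\Z)$-equivalent to a diagonal matrix.

Now let $T$ be the Gram matrix of three independent homomorphisms between supersingular curves in characteristic $p$. It is anisotropic over $\Q_p$, so $M_2(\Q_p)$ does not represent it. The average of the $\varphi_\alpha$ with $p^k\alpha=0$ is therefore zero for large $k$. But the class of $1_{\widehat L^3}$ is a non-zero effective cycle on the zero-dimensional stack $\cZ(T)$; see~\cite{GK}. This is a contradiction. The argument does not exclude an extension whose identities hold only after pushing forward to $\CH^*(\Ss_K)$.
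\end{remark}

\appendix

\section{Cones and Segre classes}\label{app:cones}

Let $S$ be smooth, equidimensional and of finite type over a localization of the ring of integers of a number field.

\subsection{}\label{subsec:pair}
A finite unramified map $Z\to S$ factors as a closed immersion $i:Z\to S'$ followed by an \'etale map of finite type, not necessarily separated~\cite{Ryd}. The normal cone $C=C_{Z/S}$ is that of $i$. It has pure dimension $\dim S$.

Let $\cE$ be a vector bundle of rank $d$ on $Z$. Call $(Z,\cE)$ a \defn{Segre pair} if $C$ embeds as a closed subcone of a vector bundle having $\cE$ as a sub-bundle, with image contained in $\cE$ as a set. Then $[C]$ is a cycle on $\cE$. We write $[Z,\cE]\in\CH^d(S)$ for the pushforward of
\begin{equation}\label{eqn:segre}
0_\cE^![C]=\{c(\cE)\cap s(C)\}_{\dim S-d};
\end{equation}
see~\cite[Prop.~6.1(a)]{Ful} for the equality, which shows that the embedding is irrelevant. For an open substack $Z^\circ\subset Z$, define $[Z,\cE]_{Z^\circ}$ in the same way, keeping only the components of $[C]$ that meet the preimage of $Z^\circ$.

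\begin{lemma}\label{lem:basic}
Let $(Z,\cE)$ be a Segre pair.
\begin{enumerate}
\item If $\cE$ is a sub-bundle of $\cE'$, then~\eqref{eqn:segre} for $\cE'$ is $\ctop(\cE'/\cE)$ times~\eqref{eqn:segre} for $\cE$.
\item If $Z$ is regular with normal bundle $\mathcal N$, then~\eqref{eqn:segre} is $\ctop(\cE/\mathcal N)\cap[Z]$. The same holds over a field.
\item The class $[Z,\cE]_{Z^\circ}$ does not change if the ideal of $i$ is replaced by a larger ideal with the same integral closure.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two assertions are the excess intersection formula. For the third, work on a component of $S'$ where the ideals are non-zero. They have the same normalized blowup, with the same exceptional divisor $\Delta$, and it is finite over both blowups. So both Segre classes are the pushforward of $\sum_{r\geq0}(-\Delta)^r\cap[\Delta]$, and the same is true of their parts coming from components that meet the preimage of $Z^\circ$.
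\end{proof}

\begin{proposition}\label{prop:product}
If $(Z_1,\cE_1)$ and $(Z_2,\cE_2)$ are Segre pairs, then so is $(Z_1\times_SZ_2,\cE_1\oplus\cE_2)$, and
\[
[Z_1,\cE_1]\cdot[Z_2,\cE_2]=[Z_1\times_SZ_2,\cE_1\oplus\cE_2].
\]
\end{proposition}
\begin{proof}
The normal cone of the fiber product is a closed subcone of $C_1\times_SC_2$, which gives the first claim.

A Segre pair defines an operation $i^!:\CH_*(B)\to\CH_{*-d}(Z\times_{S'}B)$ for every $B\to S'$, as follows. Let $\mathcal M\to\mathbb A^1$ be the deformation of $S'$ to the normal cone. Pull a class back to $B\times\mathbb G_m$, extend it to $B\times_{S'}\mathcal M$, intersect with the fiber over $0$, push forward to $\cE$, and apply $0^!_\cE$. For integral $B$, this takes $[B]$ to $0^!_\cE[C_{Z_B/B}]$. By~\cite[Thms.~6.2, 6.4]{Ful}, the operation commutes with proper pushforward, flat pullback and Gysin maps. Intersection with a fixed cycle on $S$ is a composite of such maps~\cite[\S20.2]{Ful}. It follows that the left side of the formula is the pushforward of $i_1^!i_2^![S']$, where now $S'=S_1'\times_SS_2'$.

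We must show that $i_1^!i_2^!=i_{12}^!$ on each component of $S'$, where $i_{12}$ is the immersion of the intersection. If one of the two ideals $I_1,I_2$ vanishes on the component, this is Lemma~\ref{lem:basic}(1). Otherwise, by compatibility with pushforward, we may replace the component by a blowup $B$ on which $I_1$, $I_2$ and $I_1+I_2$ define Cartier divisors $\Delta_1$, $\Delta_2$ and $\Delta$. Then $\Delta_1-\Delta$ and $\Delta_2-\Delta$ are effective and disjoint.

The normal cone of $\Delta_r$ is $\cO(\Delta_r)$. So this line bundle is a sub-bundle of $\cE_r$ on $(\Delta_r)_{\mathrm{red}}$, with a quotient $\mathcal Q_r$. Likewise $\cO(\Delta)$ is a sub-bundle of $\cE_1\oplus\cE_2$ on $\Delta_{\mathrm{red}}$, with a quotient $\mathcal Q$. By the excess intersection formula,
\[
i_1^!i_2^![B]=\ctop(\mathcal Q_1)\ctop(\mathcal Q_2)\cap(\Delta_1\cdot[\Delta_2]),\qquad i_{12}^![B]=\ctop(\mathcal Q)\cap[\Delta].
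\]
Put $\mathcal L=\cO(\Delta_1+\Delta_2-\Delta)$. Disjointness and the commutativity of divisors~\cite[Thm.~2.4]{Ful} give $\Delta_1\cdot[\Delta_2]=c_1(\mathcal L)\cap[\Delta]$ in $\CH_*(\Delta)$. Disjointness also gives an exact sequence
\[
0\to\cO(\Delta)\to\cO(\Delta_1)\oplus\cO(\Delta_2)\to\mathcal L\to0.
\]
Hence $c(\mathcal Q)=c(\mathcal Q_1)c(\mathcal Q_2)c(\mathcal L)$. Taking top degree terms finishes the proof.
\end{proof}

\end{document}
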